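\documentclass{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the large deviation principle\\ for the Airy point process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rescaled empirical measure of the Airy point process obeys a large deviation principle, conjectured by Corwin and Ghosal and proved by Zhong. We give a short proof, in which the upper bound comes from the Pr\'ekopa--Leindler inequality and the lower bound from H\"older's inequality. It covers the spectrum of the stochastic Airy operator for every $\beta>0$, whereas the earlier proof required $\beta$ to be an integer.
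\end{abstract}

\section{Introduction}\label{S1}

The largest eigenvalues of the Gaussian Unitary Ensemble converge, after rescaling, to the Airy point process $a_1>a_2>\cdots$. This is the determinantal process on $\R$ with kernel
\[
K^{\mathrm{Ai}}(x,y)=\int_0^\infty \mathrm{Ai}(x+t)\,\mathrm{Ai}(y+t)\,dt;
\]
see \cite{TW} and \cite[Section 4.2]{AGZ}. Much is known about its typical behavior, including Gaussian fluctuations of the counting function \cite{Sos} and rigidity \cite{Buf}.

Our subject is its atypical behavior, as seen through the measure
\begin{equation}\label{eq:EM}
\frac1k\sum_{i\ge1}\delta_{-k^{-2/3}a_i}
\end{equation}
for large $k$. By an identity of Borodin and Gorin \cite{BG}, rare values of \eqref{eq:EM} govern the lower tail of the Kardar--Parisi--Zhang equation \cite{CGKLT,CG,Tsai}.

A rate function for \eqref{eq:EM} was predicted in \cite{CGKLT}, and the problem of proving it was posed in \cite{CG}. Zhong obtained the lower bound, exponential tightness and partial upper bounds in \cite{Z19}, and the full large deviation principle in \cite{Z24}. The latter proof, which is the only one we know of, combines tail bounds for a Riccati diffusion, a multiscale choice of a cutoff, and a quantitative coupling with finite matrices taken from \cite{Z19}. We give a proof that needs none of these.

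The points $-a_i$ are distributed as the eigenvalues of the stochastic Airy operator of \cite{RRV} with parameter $\beta=2$. The result of \cite{Z24} holds for all positive integers $\beta$, and the proof below works for all real $\beta>0$.

Section \ref{S1.1} states the theorem and explains the idea of the proof and its sources. Section \ref{S1.2} lists the results that we quote and fixes the notation.

\subsection{Main result}\label{S1.1}

Fix $\beta>0$ and $R>0$. The next three definitions are those of \cite{Z24}.

\begin{definition}
If $\mu,\nu$ are finite signed Borel measures on $[-R,R]$, then $d_R(\mu,\nu)$ is the supremum of $|\int f\,d\mu-\int f\,d\nu|$ over all $1$-Lipschitz functions $f:[-R,R]\to[-1,1]$.
\end{definition}

\begin{definition}
Write $\nu_0$ for the measure with density $\pi^{-1}\sqrt{a}$ on $[0,\infty)$, and $\nu_{0;R}$ for its restriction to $[-R,R]$. The space $\mathcal X_R$ consists of the finite signed measures $\mu$ on $[-R,R]$ with $\mu+\nu_{0;R}\ge0$, and carries the metric $d_R$. The set $\mathscr X$ consists of the finite signed measures $\mu$ on $\R$ with compact support, $\mu(\R)=0$ and $\mu+\nu_0\ge0$. The restriction of $\mu\in\mathscr X$ to $[-R,R]$ is written $\mu_R$.
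\end{definition}

\begin{definition}
With $a_-:=\max\{-a,0\}$, put
\begin{align*}
\mathscr I(\mu)&:=-\iint\log|a-a'|\,d\mu(a)\,d\mu(a')+\frac43\int a_-^{3/2}\,d\mu(a),&&\mu\in\mathscr X,\\
I_R(\mu)&:=\lim_{\delta\to0^+}\inf\big\{\mathscr I(\mu'):\mu'\in\mathscr X,\ d_R(\mu'_R,\mu)\le\delta\big\},&&\mu\in\mathcal X_R.
\end{align*}
\end{definition}

The negative part of any $\mu\in\mathscr X$ has a bounded density, so $\mathscr I(\mu)$ is well defined in $(-\infty,\infty]$. Also, $d_R$ metrizes weak convergence on $\mathcal X_R$.

Let $\lambda_1<\lambda_2<\cdots$ be the eigenvalues of the stochastic Airy operator with parameter $\beta$. For integers $k\ge1$, set
\[
\nu_{k;R}:=\Big(\frac1k\sum_{i\ge1}\delta_{k^{-2/3}\lambda_i}\Big)\Big|_{[-R,R]}-\nu_{0;R}\in\mathcal X_R.
\]

\begin{theorem}\label{thm}
For all $\beta>0$ and $R>0$, the sequence $(\nu_{k;R})_{k\ge1}$ obeys a large deviation principle on $\mathcal X_R$ at speed $k^2$, with good rate function $\frac\beta2I_R$.
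\end{theorem}

For integer $\beta$ and $R\ge10$, this is \cite[Theorem 1.1]{Z24}.

The obstacle to a proof is the long range of the logarithmic interaction. In a Gaussian $\beta$ ensemble of size $n\gg k$, the points near the edge interact with all the others. We therefore never estimate the Hamiltonian itself. We estimate only its \emph{convexity gap} between a typical and an atypical configuration. The linear terms, which carry the long range forces, cancel in this gap, and a sum of non-negative terms remains. The Pr\'ekopa--Leindler and H\"older inequalities bound probabilities from above and from below in terms of the gap. Its limit is identified by Fatou's lemma, together with a Hardy inequality that rules out a rigid translation of the configuration. The only probabilistic estimate we have to prove is a law of large numbers. Since it is uniform in $n$, we may take $n$ as large as we like, and convergence in distribution replaces the quantitative coupling.

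The ingredients have precedents. Deriving deviation bounds from the Pr\'ekopa--Leindler inequality goes back to Maurey \cite{Mau}; see also \cite{BL}. The convexity we use is McCann's displacement convexity \cite{McC}. It was applied to the logarithmic energy in \cite{Led,LP}, where an identity of the kind in Proposition \ref{P:id} underlies the proof of the free transportation inequality, and to the infinite bulk log-gas in \cite{EHL}. Other uses of the log-concavity of $\beta$ ensembles are in \cite{BKM,Johnston}. Changes of variables in log-gases are standard since \cite{Joh}. Lemma \ref{L:loop} is the second moment case of the loop equation argument of Bourgade, Mody and Pain \cite{BMP}, and Lemma \ref{L:hardy} adapts an averaging argument for fractional Hardy inequalities \cite{Dyda,DV}. Both lemmas are proved in full below.

\subsection{Stochastic Airy operator and Gaussian $\beta$ ensemble}\label{S1.2}

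The stochastic Airy operator is $-\frac{d^2}{dx^2}+x+\frac2{\sqrt\beta}B'_x$ on $[0,\infty)$ with a Dirichlet condition at $0$, where $B'$ is white noise. The Gaussian $\beta$ ensemble of size $n$ is the random vector $\lambda^{(n)}_1>\cdots>\lambda^{(n)}_n$ with density proportional to
\[
\prod_{i<j}\big(\lambda^{(n)}_i-\lambda^{(n)}_j\big)^\beta\prod_i\exp\Big(-\frac\beta4\big(\lambda^{(n)}_i\big)^2\Big).
\]
Apart from textbook analysis, we quote the following three results. Only the first concerns random matrices.

\begin{proposition}[{\cite[Theorem 1.1 and Section 3]{RRV}}]\label{P:RRV}
Almost surely, the eigenvalues $\lambda_i$ are distinct and tend to infinity. For each fixed $l$, the vector $\big(n^{1/6}(2\sqrt n-\lambda_i^{(n)})\big)_{i\le l}$ converges in distribution to $(\lambda_i)_{i\le l}$ as $n\to\infty$.
\end{proposition}

\begin{proposition}[Pr\'ekopa--Leindler inequality, see \cite{Gar}]\label{P:PL}
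Let $\theta\in(0,1)$, and let $f_0,f_1,h\ge0$ be integrable functions on $\R^n$. Suppose that $h((1-\theta)x+\theta y)\ge f_0(x)^{1-\theta}f_1(y)^\theta$ for all $x,y$. Then $\int h\ge(\int f_0)^{1-\theta}(\int f_1)^\theta$.
\end{proposition}

\begin{proposition}[{\cite[Theorem 4.1.11]{DZ}}]\label{P:DZ}
Let $X_k$ be random elements of a compact metric space with metric $D$, and let $I$ be a function on this space with values in $[0,\infty]$. Suppose that for each point $T$, both the $\limsup$ and the $\liminf$ in $k$ of $k^{-2}\log\PP(D(X_k,T)<\delta)$ tend to $-I(T)$ as $\delta\to0^+$. Then $I$ is a good rate function, and $(X_k)$ obeys a large deviation principle at speed $k^2$ with rate function $I$.
\end{proposition}

Put $b_i:=k^{-2/3}n^{1/6}(2\sqrt n-\lambda^{(n)}_i)$. For each $k\ge2$, apply Proposition \ref{P:RRV} with $l=k^2$, and then Skorokhod's representation theorem. This gives an integer $n=n(k)\ge k^2$ and a coupling such that
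\begin{equation}\label{eq:couple}
\PP\Big(\max_{i\le k^2}|b_i-k^{-2/3}\lambda_i|>k^{-2/3}\Big)\le e^{-k^3}.
\end{equation}
We keep this choice of $n$ from now on. No upper bound on it is needed. Set $\epsilon:=(k/n)^{1/3}$, which tends to $0$ as $k\to\infty$.

The vector $b=(b_1,\dots,b_n)$ lies in the convex set $W:=\{x\in\R^n:x_1<\cdots<x_n\}$. Its law $P$ has a density $p$ that vanishes outside $W$ and is proportional to $e^{-\beta H}$ on $W$, where
\begin{equation}\label{eq:H}
H(x):=k\sum_{i=1}^n\Big(\frac{\epsilon x_i^2}{4}-\frac{x_i}{\epsilon}\Big)-\sum_{i<j}\log(x_j-x_i).
\end{equation}
The dependence of $W,P,p,H$ on $k$ is not displayed. For $x\in W$ we write $L_x:=k^{-1}\sum_i\delta_{x_i}$, and for a measure $L$ on $\R$ we write $\widehat L(da):=(1+a^2)^{-1}L(da)$. The letters $C,c$ stand for positive constants that are independent of $k$ and $n$ and may vary between occurrences.

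Section \ref{S2} describes typical configurations. Section \ref{S3} rewrites the rate function in terms of monotone maps, Section \ref{S4} bounds the convexity gap, and Section \ref{S5} proves Theorem \ref{thm}.

\section{Typical configurations}\label{S2}

This section proves the following law of large numbers. A limit is said to hold \emph{uniformly on $\cB_k$} if it holds as $k\to\infty$ for every choice of one point $x\in\cB_k$ for each $k$.

\begin{proposition}\label{P:typ}
There are constants $c_0\in(0,1)$, $C_0\ge1$ and Borel sets $\cB_k\subseteq W$ with $P(\cB_k)\to1$ that have the following properties.
\begin{itemize}
\item[(a)] Each $x\in\cB_k$ satisfies $x_1\ge-1$, and $x_j-x_1\le C_0(j/k)^{2/3}$ whenever $k\le j\le c_0n$.
\item[(b)] $\widehat L_x$ converges weakly to $\widehat\nu_0$, uniformly on $\cB_k$.
\end{itemize}
\end{proposition}

We derive it in Section \ref{S2.2} from a second moment bound, which is proved in Section \ref{S2.1}.

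\subsection{A preliminary lemma}\label{S2.1}

For $\im z>0$, define the following functions of $x\in W$:
\[
m(z):=\frac1k\sum_{i=1}^n\frac1{x_i-z}-\frac1\epsilon,\qquad Q(z):=m(z)^2+\epsilon z\,m(z)+z.
\]
If $|z|\le\epsilon^{-2}$, then $\epsilon|z||m|\le\frac12|m|^2+\frac12|z|$, and therefore
\begin{equation}\label{eq:mQ}
|m|^2\le2|Q|+3|z|.
\end{equation}

\begin{lemma}\label{L:loop}
There is a constant $C=C(\beta)$ such that, whenever $\eta:=\im z>0$ and $|z|\le\epsilon^{-2}$, we have under $P$
\[
\EE|Q(z)|^2\le C\Big(\frac{|z|}{(k\eta)^2}+\frac1{(k\eta)^4}\Big).
\]
\end{lemma}

\begin{proof}
Let $\psi$ be the vector field with components $\psi_i=(x_i-z)^{-1}$. We have $x_i\psi_i=1+z\psi_i$, $\psi_j-\psi_i=-(x_j-x_i)\psi_i\psi_j$ and $n=k\epsilon^{-3}$. Hence \eqref{eq:H} gives
\[
\psi\cdot\nabla H=\frac{k^2}{2\epsilon^2}+k\Big(\frac{\epsilon z}2-\frac1\epsilon\Big)\sum_i\psi_i+\sum_{i<j}\psi_i\psi_j=\frac{k^2}2Q-\frac12\sum_i\psi_i^2.
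\]
The density $p$ is continuous on $\R^n$ with integrable gradient, because $\beta>0$. The functions $\psi_i$ and $Q$ are bounded, as are their derivatives. So the divergence of $\overline Q\,p\,\psi$ integrates to zero, which means that
\[
\EE\Big[\overline Q\Big(\frac{\beta k^2}2Q+\Big(1-\frac\beta2\Big)\sum_i\psi_i^2\Big)\Big]=\EE\big[\psi\cdot\nabla\overline Q\big]=-\EE\Big[\overline{(2m+\epsilon z)}\,\frac1k\sum_i\psi_i\overline\psi_i^{\,2}\Big].
\]
Now $|\psi_i|\le1/\eta$ and $k^{-1}\sum_i|\psi_i|^2=\im m/\eta\le|m|/\eta$. Thus
\[
\EE|Q|^2\le\frac C{k\eta}\EE\big[|Q||m|\big]+\frac C{(k\eta)^2}\EE\big[|m|^2+\epsilon|z||m|\big].
\]
Young's inequality, the bound $\epsilon^2|z|^2\le|z|$ and \eqref{eq:mQ} turn this into
\[
\EE|Q|^2\le\frac C{(k\eta)^2}\big(\EE|Q|+|z|\big).
\]
Since $\EE|Q|\le(\EE|Q|^2)^{1/2}$, the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{P:typ}}\label{S2.2}

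We show that each property holds with probability tending to one, and let $\cB_k$ be the intersection of the resulting events.

\paragraph{Step 1: Property (a).}
By \eqref{eq:couple}, $P(x_1\ge-1)\to1$.

The roots of $w^2+\ii=0$ have imaginary parts $\pm1/\sqrt2$. So there is $\kappa\in(0,1)$ such that
\[
0\le\alpha\le\kappa,\quad|w^2+\ii\alpha w+\ii|\le\kappa,\quad\im w>0\qquad\Longrightarrow\qquad\tfrac12\le\im w\le1.
\]
Call $\eta$ \emph{admissible} if $\eta\in\{1,64,64^2,\dots\}$ and $\eta\le\kappa^2\epsilon^{-2}$. For such $\eta$, Lemma \ref{L:loop} gives $P(|Q(\ii\eta)|>\kappa\eta)\le Ck^{-2}\eta^{-3}$. Hence, with probability at least $1-Ck^{-2}$, we have $|Q(\ii\eta)|\le\kappa\eta$ for all admissible $\eta$. On this event we take $w=m(\ii\eta)/\sqrt\eta$ and $\alpha=\epsilon\sqrt\eta$ above, and obtain
\[
\frac1{2\sqrt\eta}\le\int\frac{dL_x(a)}{a^2+\eta^2}\le\frac1{\sqrt\eta}\qquad\text{for all admissible }\eta.
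\]
The function $(a^2+\eta^2)^{-1}-2(a^2+(64\eta)^2)^{-1}$ is at most $\eta^{-2}$, and it is negative for $|a|>64\eta$. If $\eta$ and $64\eta$ are admissible, integrating it against $L_x$ gives
\[
L_x([-64\eta,64\eta])\ge\eta^2\Big(\frac1{2\sqrt\eta}-\frac2{8\sqrt\eta}\Big)=\frac{\eta^{3/2}}4.
\]
Given $j\ge k$, let $\eta$ be the smallest power of $64$ with $\eta\ge(4j/k)^{2/3}$. Then $64\eta\le64^2(4j/k)^{2/3}$, so $64\eta$ is admissible if $j\le c_0n$ with $c_0:=\kappa^3/(4\cdot64^3)$. In that case at least $j$ points lie in $[-64\eta,64\eta]$, and so $x_j\le64^2(4j/k)^{2/3}$. Together with $x_1\ge-1$, this gives (a).

\paragraph{Step 2: Property (b).}
Fix $z$ with $\im z>0$. By Lemma \ref{L:loop} and \eqref{eq:mQ}, $m(z)^2+z\to0$ in probability. As $\im m(z)>0$, it follows that $m(z)\to\ii\sqrt z$ in probability. The imaginary part of this statement reads
\begin{equation}\label{eq:poisson}
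\int\frac{\im z}{|a-z|^2}\,dL_b(a)\longrightarrow\re\sqrt z=\int\frac{\im z}{|a-z|^2}\,d\nu_0(a).
\end{equation}
Every subsequence has a further subsequence along which \eqref{eq:poisson} holds almost surely for all $z$ with rational coordinates. Along it, the total mass of $\widehat L_b$ is bounded, by the case $z=\ii$. Any weak limit point of $\widehat L_b$ on $\R\cup\{\infty\}$ is then the measure in the Herglotz representation of the positive harmonic function $\re\sqrt z$. That measure is unique, so the limit point is $\widehat\nu_0$.

Thus $\widehat L_b\to\widehat\nu_0$ weakly in probability. Consequently there are numbers $\delta_k\to0$ such that, with probability tending to one, $\widehat L_b$ is within $\delta_k$ of $\widehat\nu_0$ in the bounded Lipschitz metric. This gives (b).\qed

\section{The rate function in terms of monotone maps}\label{S3}

We describe a measure by the monotone map that transports $\nu_0$ to it. We write $T_\#\nu_0$ for the image of $\nu_0$ under $T$, and
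\[
f[s,t]:=\frac{f(t)-f(s)}{t-s},\qquad F(t):=\nu_0([0,t])=\frac{2t^{3/2}}{3\pi},\qquad\phi(r):=r-1-\log r,
\]
with $\phi(0)=\phi(\infty)=\infty$. The function $\phi$ is convex and non-negative, and $\phi(1)=0$.

\begin{definition}
Let $\cM$ be the set of non-decreasing functions $T:(0,\infty)\to[-\infty,\infty]$, where functions that agree almost everywhere are identified. We give it the metric
\[
D(S,T):=\int_0^\infty|\arctan S(t)-\arctan T(t)|\,e^{-t}\,dt.
\]
If $T\in\cM$ is real valued and $T(t)-t\to0$ as $t\to\infty$, we set
\[
J(T):=\iint\phi(T[s,t])\,d\nu_0(s)\,d\nu_0(t).
\]
For all other $T\in\cM$ we set $J(T):=\infty$.
\end{definition}

Convergence in $\cM$ is the same as pointwise convergence at the continuity points of the limit. By Helly's selection theorem, $\cM$ is compact.

\begin{definition}
Let $\cM_c$ be the set of $T\in\cM$ that are bounded below and satisfy $T(t)=t$ for all large $t$. A map $S:\R\to\R$ is \emph{regular} if $S=\id+u$ with $u\in C_c^1(\R)$ and $\inf S'>0$. By restriction, we regard regular maps as elements of $\cM_c$.
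\end{definition}

To a configuration $x\in W$ we attach the map $T_x\in\cM$ given by
\[
T_x(t):=x_{\lceil kF(t)\rceil},\qquad\text{where }x_j:=\infty\text{ for }j>n.
\]
Each value of the index $\lceil kF(t)\rceil$ is taken on a set of $\nu_0$-measure $1/k$. Moreover, $T_x(t)\le a$ if and only if $L_x((-\infty,a])\ge F(t)$. By Proposition \ref{P:typ}, $L_x((-\infty,a])\to F(a)$ uniformly on $\cB_k$ for each $a>0$. Hence, for each $t>0$,
\begin{equation}\label{eq:LLN}
T_x(t)\to t\quad\text{uniformly on }\cB_k.
\end{equation}

We need two facts about $J$.

\begin{proposition}\label{P:id}
The map $T\mapsto\mu_T:=T_\#\nu_0-\nu_0$ sends $\cM_c$ onto $\mathscr X$, and $\mathscr I(\mu_T)=J(T)$ for all $T\in\cM_c$.
\end{proposition}

\begin{proposition}\label{P:approx}
If $J(T)<\infty$, then $T$ is the limit in $\cM$ of regular maps $S$ with $J(S)\le J(T)$.
\end{proposition}

\subsection{Proof of Proposition \ref{P:id}}

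Clearly $\mu_T\in\mathscr X$ for $T\in\cM_c$. Conversely, if $\mu\in\mathscr X$, then $(\mu+\nu_0)((-\infty,a])$ vanishes for very negative $a$ and equals $F(a)$ for large $a$. So the map $T(t):=\inf\{a:(\mu+\nu_0)((-\infty,a])\ge F(t)\}$ belongs to $\cM_c$, and $\mu_T=\mu$.

Now let $T=\id+u\in\cM_c$. Choose $\ell$ such that $u=0$ on $[\ell,\infty)$ and $|T|\le\ell$ on $(0,\ell]$. For $M>2\ell$, let $\sigma$ be the restriction of $\nu_0$ to $[0,M]$, and put $U(a):=\int\log|a-s|\,d\sigma(s)$. Since $\mu_T=T_\#\sigma-\sigma$, the logarithmic energy $\mathcal E:=-\iint\log|a-a'|\,d\mu_T(a)\,d\mu_T(a')$ satisfies
\begin{equation}\label{eq:expand}
\mathcal E=-\iint\log T[s,t]\,d\sigma(s)\,d\sigma(t)+2\int\big(U(T(t))-U(t)\big)\,d\sigma(t).
\end{equation}

The density of $\sigma$ is H\"older continuous on $(-\infty,M)$. On this interval $U$ is therefore $C^1$, and $U'(a)$ is the locally uniform limit of $\int_{|s-a|>\delta}(a-s)^{-1}d\sigma(s)$ as $\delta\to0^+$. By symmetry,
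\[
\iint_{|s-t|>\delta}u[s,t]\,d\sigma(s)\,d\sigma(t)=2\int u(t)\int_{|s-t|>\delta}\frac{d\sigma(s)}{t-s}\,d\sigma(t).
\]
As $u[s,t]\ge-1$, we may let $\delta\to0^+$ on the left by monotone convergence. We find that $u[s,t]$ is integrable, with integral $2\int uU'\,d\sigma$. Substituting $-\log T[s,t]=\phi(T[s,t])-u[s,t]$ in \eqref{eq:expand} gives
\begin{equation}\label{eq:expand2}
\mathcal E=\iint\phi(T[s,t])\,d\sigma(s)\,d\sigma(t)+2\int_0^\ell\int_t^{T(t)}\big(U'(a)-U'(t)\big)\,da\,d\nu_0(t).
\end{equation}

The principal value of $\int_0^\infty(a-w^2)^{-1}dw$ is $0$ for $a>0$ and $-\pi/(2\sqrt{|a|})$ for $a<0$. With $s=w^2$, we get, uniformly in $|a|\le\ell$,
\[
U'(a)=\frac2\pi\,\mathrm{p.v.}\!\int_0^{\sqrt M}\frac{w^2\,dw}{a-w^2}=-\frac{2\sqrt M}\pi+\sqrt{a_-}+O(M^{-1/2}).
\]
So the integral over $a$ in \eqref{eq:expand2} equals $-\frac23(T(t))_-^{3/2}+O(M^{-1/2})$. Letting $M\to\infty$, we obtain $\mathcal E=J(T)-\frac43\int a_-^{3/2}\,d\mu_T(a)$, as claimed.\qed

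\subsection{Proof of Proposition \ref{P:approx}}

Write $T=\id+u$ and fix $\delta\in(0,1)$. We first truncate $u$, by setting
\[
w(t):=(1-\delta)\,\mathrm{sgn}(u(t))\max\{|u(t)|-\delta,0\}.
\]
Since $u(t)\to0$, the function $w$ vanishes for large $t$. It is a non-decreasing $(1-\delta)$-Lipschitz function of $u$, so $w[s,t]$ is $u[s,t]$ times a number in $[0,1-\delta]$. Hence
\[
w[s,t]\ge-1+\delta,\qquad\phi(1+w[s,t])\le\phi(T[s,t]).
\]

Next we smooth $w$. Let $\rho$ be a smooth probability density supported in $[\delta,2\delta]$, and put $u_\delta(t):=\int w(t+a)\rho(a)\,da$. This function is smooth on $(-\delta,\infty)$, vanishes for large $t$, and has $u_\delta'\ge-1+\delta$. We extend it from $[0,\infty)$ to an element of $C_c^1(\R)$ with $\inf u_\delta'>-1$, by letting it return slowly to $0$ on the negative axis. Then $S_\delta:=\id+u_\delta$ is regular. By Jensen's inequality,
\[
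J(S_\delta)\le\int\rho(a)\iint\phi(T[s+a,t+a])\,d\nu_0(s)\,d\nu_0(t)\,da\le J(T),
\]
where the last step holds because the density of $\nu_0$ is non-decreasing. Finally, $|w-u|\le\delta(1+|u|)$, so $S_\delta\to T$ at the continuity points of $T$ as $\delta\to0^+$.\qed

\section{Bounding the convexity gap}\label{S4}

For $x,y\in W$, we define the \emph{convexity gap}
\[
G(x,y):=(k-1)H(x)+H(y)-kH\Big(\frac{(k-1)x+y}k\Big).
\]
In terms of the density, this says that
\begin{equation}\label{eq:pG}
p\Big(\frac{(k-1)x+y}k\Big)=p(x)^{1-1/k}\,p(y)^{1/k}\,e^{\beta G(x,y)/k}.
\end{equation}
The linear part of $H$ cancels in $G$, and \eqref{eq:H} gives
\begin{equation}\label{eq:G}
G(x,y)=\frac{(k-1)\epsilon}4\sum_i(y_i-x_i)^2+\sum_{i<j}\phi_k(r_{ij}),\qquad r_{ij}:=\frac{y_j-y_i}{x_j-x_i},
\end{equation}
where $\phi_k(r):=k\log(1+\frac{r-1}k)-\log r$. The functions $\phi_k$ increase to $\phi$, and
\begin{equation}\label{eq:phik}
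\phi_k(r)\ge\phi_2(r)=-\log\Big(1-\Big(\frac{r-1}{r+1}\Big)^2\Big)\ge\frac19\min\{|r-1|,1\}^2.
\end{equation}
In particular, all terms in \eqref{eq:G} are non-negative. Also, $\phi_k(r_k)\to\phi(r)$ whenever $r_k\to r\in[0,\infty]$; for $r\in\{0,\infty\}$ this follows from $\phi_k\ge\phi_2$.

The next two propositions show that $2G/k^2$ approximates $J$.

\begin{proposition}\label{P:liminf}
Let $k\to\infty$ along a subsequence, and choose $x\in\cB_k$ and $y\in W$ for each $k$. If $T_y\to T$ in $\cM$, then $\liminf2k^{-2}G(x,y)\ge J(T)$.
\end{proposition}

\begin{proposition}\label{P:limsup}
Let $S=\id+u$ be regular, and for $x\in W$ define
\[
x_i^+:=x_i+u(x_i),\qquad x_i^-:=x_i-\frac{u(x_i)}{k-1}.
\]
For large $k$, the maps $x\mapsto x^\pm$ are diffeomorphisms of $W$, and
\[
\limsup_{k\to\infty}\ \sup_{x\in\cB_k}2k^{-2}G(x^-,x^+)\le J(S).
\]
\end{proposition}

\subsection{A preliminary lemma}

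The pair terms in \eqref{eq:G} do not detect a translation of the whole configuration. The following Hardy inequality lets us use the first term of \eqref{eq:G} to exclude translations.

\begin{lemma}\label{L:hardy}
There is an absolute constant $C$ such that, for all integers $1\le k\le N$ and real numbers $v_k,\dots,v_N$,
\[
\sum_{i=k}^N\frac{v_i^2}{i^{1/3}}\le C\sum_{k\le i<j\le N}\frac{(v_i-v_j)^2}{j^{4/3}}+\frac C{N^{1/3}}\sum_{i=k}^Nv_i^2.
\]
\end{lemma}

\begin{proof}
The terms on the left with $i>N/128$ are bounded by the last sum. For $i\le N/128$, average the inequality $v_i^2\le2v_j^2+2(v_i-v_j)^2$ over the $64i$ indices $j\in(64i,128i]$. Since $128^{4/3}/32<21$, this gives
\[
\frac{v_i^2}{i^{1/3}}\le21\sum_{64i<j\le128i}\frac{v_j^2+(v_i-v_j)^2}{j^{4/3}}.
\]
Now sum over $i$. A given $j$ occurs for at most $j/64$ values of $i$, so the terms $v_j^2$ contribute at most $\frac{21}{64}\sum_{j=k}^Nj^{-1/3}v_j^2$. This can be absorbed into the left-hand side.
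\end{proof}

\subsection{Proof of Proposition \ref{P:liminf}}

Passing to a further subsequence, we may assume that $2k^{-2}G(x,y)\le M<\infty$ for all $k$. We have to show that $J(T)\le M$.

\paragraph{Step 1: $T(t)-t\to0$ as $t\to\infty$.}
Put $N:=\lfloor c_0n\rfloor$ and $v_i:=\min\{|y_i-x_i|,1\}$. Note that $N/k\to\infty$. For $k\le i<j\le N$, Proposition \ref{P:typ}(a) gives
\[
|r_{ij}-1|=\frac{|(y_j-x_j)-(y_i-x_i)|}{x_j-x_i}\ge\frac{|v_i-v_j|}{C_0(j/k)^{2/3}},
\]
and the right-hand side is at most $1$. So \eqref{eq:phik} yields $\phi_k(r_{ij})\ge ck^{4/3}j^{-4/3}(v_i-v_j)^2$. We also have $(k-1)\epsilon\ge ck^{4/3}N^{-1/3}$. Inserting these bounds in \eqref{eq:G} and applying Lemma \ref{L:hardy}, we get
\[
\frac1k\sum_{i=k}^N\Big(\frac ik\Big)^{-1/3}v_i^2\le Ck^{-2}G(x,y)\le CM.
\]
View the sum as an integral against $d\nu_0(t)$, with $i=\lceil kF(t)\rceil$. By \eqref{eq:LLN} and Fatou's lemma,
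\[
\int_{\{F(t)>1\}}\min\{|T(t)-t|,1\}^2\,F(t)^{-1/3}\,d\nu_0(t)<\infty.
\]
Here $F(t)^{-1/3}d\nu_0(t)$ is a constant multiple of $dt$.

Let $\delta\in(0,1)$. If $|T(t)-t|\ge2\delta$, then by monotonicity $|T(s)-s|\ge\delta$ for all $s$ in one of the intervals $[t-\delta,t]$ and $[t,t+\delta]$. Since the integral converges, this cannot happen for arbitrarily large $t$. Hence $T(t)-t\to0$. In particular, $T<\infty$ everywhere.

\paragraph{Step 2: The pair terms.}
For $s<t$, put $i=\lceil kF(s)\rceil$ and $j=\lceil kF(t)\rceil$. Then $i<j\le n$ for large $k$. For almost every such pair with $T(t)>-\infty$, \eqref{eq:LLN} shows that $r_{ij}\to T[s,t]\in[0,\infty]$. Fatou's lemma and \eqref{eq:G} give
\[
2\iint_{\{s<t,\ T(t)>-\infty\}}\phi(T[s,t])\,d\nu_0(s)\,d\nu_0(t)\le\liminf\frac2{k^2}\sum_{i<j}\phi_k(r_{ij})\le M.
\]
Since $\phi(\infty)=\infty$, the function $T$ cannot equal $-\infty$ on an interval. So $T$ is real valued, and by Step 1 the left-hand side is $J(T)$.\qed

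\subsection{Proof of Proposition \ref{P:limsup}}

In this proof, constants may depend on $u$. For large $k$, both $\id+u$ and $\id-u/(k-1)$ are increasing diffeomorphisms of $\R$, which gives the first assertion. By Proposition \ref{P:typ}(b),
\begin{equation}\label{eq:count}
\#\{i:x_i\in\mathrm{supp}\,u\}\le Ck\qquad\text{for all }x\in\cB_k.
\end{equation}
So the first term of \eqref{eq:G} for the pair $(x^-,x^+)$ is at most $C\epsilon k^2=o(k^2)$.

Observe that $((k-1)x^-+x^+)/k=x$. With $q:=u[x_i,x_j]$, the contribution of the pair $i<j$ to $G(x^-,x^+)$ is therefore
\[
-(k-1)\log\Big(1-\frac q{k-1}\Big)-\log(1+q)\le\phi(1+q)+\frac{Cq^2}k.
\]
Set $u[a,a]:=u'(a)$. Since $u\in C_c^1(\R)$ and $\inf S'>0$, the function $\phi(1+u[a,a'])$ is continuous on $\R^2$, and
\[
\phi(1+u[a,a'])\le Cu[a,a']^2\le\frac C{(1+a^2)(1+a'^2)}.
\]
By Proposition \ref{P:typ}(b), $\widehat L_x\otimes\widehat L_x$ converges weakly to $\widehat\nu_0\otimes\widehat\nu_0$. Hence, uniformly on $\cB_k$,
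\[
2k^{-2}G(x^-,x^+)\le\iint\phi(1+u[a,a'])\,dL_x(a)\,dL_x(a')+o(1)=J(S)+o(1).\tag*{\qed}
\]

\section{Proof of the large deviation principle}\label{S5}

We first prove matching local bounds for $T_b$ in the compact space $\cM$, and then deduce Theorem \ref{thm}. For $T\in\cM$ and $\delta>0$, put
\[
A_{k,\delta}(T):=\{y\in W:D(T_y,T)<\delta\}.
\]
Throughout, $k$ is so large that $P(\cB_k)\ge1/2$.

\subsection{Local large deviation upper bound}

\begin{proposition}\label{P:upper}
Every $T\in\cM$ satisfies
\[
\lim_{\delta\to0^+}\limsup_{k\to\infty}\frac1{k^2}\log P(A_{k,\delta}(T))\le-\frac\beta2J(T).
\]
\end{proposition}

\begin{proof}
Let $g_{k,\delta}$ be the infimum of $G(x,y)$ over $x\in\cB_k$ and $y\in A_{k,\delta}(T)$. By \eqref{eq:pG}, Proposition \ref{P:PL} applies with $\theta=1/k$ and
\[
f_0=p\,\mathbf 1_{\cB_k},\qquad f_1=p\,\mathbf 1_{A_{k,\delta}(T)},\qquad h=e^{-\beta g_{k,\delta}/k}p.
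\]
It gives $P(\cB_k)^{k-1}P(A_{k,\delta}(T))\le e^{-\beta g_{k,\delta}}$, so that
\[
P(A_{k,\delta}(T))\le2^ke^{-\beta g_{k,\delta}}.
\]
It remains to check that $\lim_{\delta\to0^+}\liminf_k2k^{-2}g_{k,\delta}\ge J(T)$. If this failed, there would be a number $M<J(T)$ and, along a subsequence of $k$, points $x\in\cB_k$ and $y\in W$ with $T_y\to T$ and $2k^{-2}G(x,y)\le M$. This contradicts Proposition \ref{P:liminf}.
\end{proof}

\subsection{Local large deviation lower bound}

\begin{proposition}\label{P:lower}
Every $T\in\cM$ and $\delta>0$ satisfy
\[
\liminf_{k\to\infty}\frac1{k^2}\log P(A_{k,\delta}(T))\ge-\frac\beta2J(T).
\]
\end{proposition}

\begin{proof}
We may assume that $J(T)<\infty$. By Proposition \ref{P:approx}, there is a regular map $S=\id+u$ with $D(S,T)<\delta$ and $J(S)\le J(T)$. Define $x^\pm$ as in Proposition \ref{P:limsup}, and let $g_k:=\sup_{x\in\cB_k}G(x^-,x^+)$. By \eqref{eq:pG},
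\[
p(x)\le e^{\beta g_k/k}\,p(x^-)^{1-1/k}\,p(x^+)^{1/k}\qquad\text{for }x\in\cB_k.
\]
H\"older's inequality then gives
\begin{equation}\label{eq:holder}
2^{-k}\le P(\cB_k)^k\le e^{\beta g_k}\Big(\int_{\cB_k}p(x^-)\,dx\Big)^{k-1}\int_{\cB_k}p(x^+)\,dx.
\end{equation}

By \eqref{eq:LLN}, $T_{x^+}=S\circ T_x$ converges to $S$ uniformly on $\cB_k$. So $x\mapsto x^+$ maps $\cB_k$ into $A_{k,\delta}(T)$ for large $k$. By \eqref{eq:count}, the Jacobians of $x\mapsto x^\pm$ on $\cB_k$ satisfy
\[
\prod_i\Big(1-\frac{u'(x_i)}{k-1}\Big)\ge e^{-C},\qquad\prod_iS'(x_i)\ge e^{-Ck},
\]
with $C$ depending on $u$. After a change of variables, the two integrals in \eqref{eq:holder} are thus at most $e^C$ and $e^{Ck}P(A_{k,\delta}(T))$, respectively. Therefore
\[
P(A_{k,\delta}(T))\ge e^{-\beta g_k-Ck}.
\]
Proposition \ref{P:limsup} gives $\limsup_k2k^{-2}g_k\le J(S)\le J(T)$, which completes the proof.
\end{proof}

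\subsection{Proof of Theorem \ref{thm}}

\paragraph{Step 1: Passing to the stochastic Airy operator.}
Define $X_k\in\cM$ by $X_k(t):=k^{-2/3}\lambda_{\lceil kF(t)\rceil}$. By \eqref{eq:couple}, outside an event of probability at most $e^{-k^3}$ we have $|X_k(t)-T_b(t)|\le k^{-2/3}$ whenever $F(t)\le k$. For fixed $\delta>0$ and large $k$, it follows that
\[
P(A_{k,\delta/2}(T))-e^{-k^3}\le\PP(D(X_k,T)<\delta)\le P(A_{k,2\delta}(T))+e^{-k^3}.
\]
By Propositions \ref{P:upper}, \ref{P:lower} and \ref{P:DZ}, the sequence $(X_k)$ obeys a large deviation principle on $\cM$ at speed $k^2$, with good rate function $\frac\beta2J$.

\paragraph{Step 2: Restricting to $[-R,R]$.}
Define $\Pi:\cM\to\mathcal X_R$ by
\[
\Pi(T):=(T_\#\nu_0)|_{[-R,R]}-\nu_{0;R}
\]
if $\sup T>R$, and by $\Pi(T):=0$ otherwise. Then $\Pi(X_k)=\nu_{k;R}$ almost surely.

We claim that $\Pi$ is continuous at every $T$ with $J(T)<\infty$. Such a $T$ tends to infinity, and it is strictly increasing because $\phi(0)=\infty$. In particular, $|T|\ne R$ almost everywhere. If $T_l\to T$, then there is $t_0$ such that $T_l>R$ on $[t_0,\infty)$ for all large $l$. Dominated convergence on $(0,t_0)$ now shows that $\Pi(T_l)\to\Pi(T)$ weakly, which proves the claim.

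By the claim, the infimum of $J$ over the preimage of a closed set does not change if we pass to the closure of the preimage. Likewise, the infimum over the preimage of an open set does not change if we pass to its interior. Hence $(\nu_{k;R})$ satisfies the large deviation upper and lower bounds with the function $\frac\beta2\widetilde I$, where
\[
\widetilde I(\mu):=\inf\{J(T):T\in\cM,\ \Pi(T)=\mu\}.
\]
Each level set of $J$ is compact, and $\Pi$ is continuous on it. So the infimum is attained when it is finite, and the level sets of $\widetilde I$ are the images of those of $J$. Thus $\widetilde I$ is a good rate function.

\paragraph{Step 3: Identifying the rate function.}
By Proposition \ref{P:id}, each $\mu'\in\mathscr X$ equals $\mu_T$ for some $T\in\cM_c$, and then
\[
\mathscr I(\mu')=J(T)\ge\widetilde I(\Pi(T))=\widetilde I(\mu'_R).
\]
As $\widetilde I$ is lower semicontinuous, this implies $I_R\ge\widetilde I$.

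Conversely, suppose that $\Pi(T)=\mu$ and $J(T)<\infty$. By Proposition \ref{P:approx}, there are regular maps $S_l\to T$ with $J(S_l)\le J(T)$. The measures $\mu_{S_l}\in\mathscr X$ satisfy $(\mu_{S_l})_R=\Pi(S_l)\to\mu$ by Step 2, and $\mathscr I(\mu_{S_l})\le J(T)$ by Proposition \ref{P:id}. Hence $I_R(\mu)\le J(T)$. Taking the infimum over $T$ gives $I_R\le\widetilde I$. So $I_R=\widetilde I$, and Theorem \ref{thm} is proved.\qed

\end{document}
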